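\documentclass[11pt,a4paper]{article}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\pol}{Pol}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\BB}{{\mathfrak B}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Rosenberg's theorem on infinite sets:\\ the maximal clones defined by finitary relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
Let $X$ be an infinite set of any cardinality. We list all maximal clones on $X$ which are defined by a relation of finite arity. Of the families in I.~Rosenberg's classification for finite sets, the affine one disappears, three survive under a finiteness condition, and the others carry over unchanged. We also show that every proper clone lies below a clone from the list or below a proper clone which interpolates all operations on finite sets. If $X$ is countable, the list consists precisely of the maximal clones which are $G_\delta$ sets.

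\section{Background and the results}

\subsection{Maximal clones and relations}

Write $\OO$ for the set of all finitary operations on a set $X$. A \emph{clone} is a composition-closed subset of $\OO$ containing the projections. It is \emph{proper} iff it differs from $\OO$, and \emph{maximal} iff it is maximal among the proper clones. By a \emph{relation} we always mean a set $\rho\subseteq X^h$ with $h$ finite, and $\pol(\rho)$ is the clone of all operations preserving $\rho$. A relation is \emph{trivial} iff it is empty or defined by a (possibly empty) conjunction of equalities between coordinates.

\begin{defn}
A relation $\rho\subseteq X^h$ with $h\geq 2$ is a \emph{tolerance} iff it is invariant under permutations of the coordinates and contains every tuple with a repeated entry. A tolerance $\rho\neq X^h$ is \emph{central} iff $\{c\}\times X^{h-1}\subseteq\rho$ for some $c\in X$, called a \emph{center}. It is \emph{regular} iff $h\geq 3$ and there is a surjection $(\varphi_1,\ldots,\varphi_m):X\to\{1,\ldots,h\}^m$, with $1\le m<\aleph_0$, such that
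$$(x_1,\ldots,x_h)\in\rho\iff |\{\varphi_i(x_1),\ldots,\varphi_i(x_h)\}|<h\ \text{ for all } i.$$
A \emph{prime permutation} is a permutation all of whose cycles have the same prime length. A partial order is \emph{bounded} iff it has a least and a greatest element. An \emph{affine} relation is one of the form $x_1+x_2=x_3+x_4$, where $(X,+)$ is an elementary abelian $p$-group.
\end{defn}

\begin{thm}[I.~Rosenberg \cite{Ros70}]\label{THM:finite}
Let $2\leq|X|<\aleph_0$. Every proper clone on $X$ lies in a maximal one. The maximal clones are the $\pol(\rho)$ where $\rho$ is a nonempty proper subset of $X$, the graph of a prime permutation, a bounded partial order, a nontrivial equivalence relation, or a central, regular or affine relation.
\end{thm}

From now on $X$ is infinite. Then there are $2^{2^{|X|}}$ maximal clones, by results of G.~Gavrilov \cite{Gav65} and I.~Rosenberg \cite{Ros76}, and classification theorems have concentrated on clones containing a prescribed large set of operations. Those containing all unary operations were determined by Gavrilov for countable $X$ and by M.~Goldstern and S.~Shelah \cite{GS02} for weakly compact $|X|$. The remaining ones containing all permutations were found by L.~Heindorf \cite{Hei02} for countable $X$ and by M.~Pinsker \cite{Pin04} for regular $|X|$. See \cite{GP08} for a survey.

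The direct counterpart of Theorem~\ref{THM:finite} is a different problem: \emph{which maximal clones are of the form $\pol(\rho)$?} Call a set of operations \emph{dense} iff every operation agrees with one of its members on any given finite set. A maximal clone is of the form $\pol(\rho)$ iff it is not dense (Lemma~\ref{LEM:rows}).

Clones which are not dense are the subject of local clone theory. I.~Rosenberg and D.~Schweigert \cite{RS82,RS00} studied the clones which are maximal among the proper topologically closed ones, and I.~Rosenberg and L.~Szab\'o \cite{RSz84} gave a criterion for density in terms of relations. These results do not settle our problem, because a clone which is maximal among the closed ones may lie below a proper dense clone.

\subsection{The list}

\begin{defn}
A tolerance is \emph{coarse} iff $X$ has a partition into finitely many blocks such that every tuple with two entries in the same block belongs to the tolerance. A set is \emph{independent} for a reflexive binary relation iff no two distinct elements of it are related, and the relation is \emph{sparse} iff $X$ is a finite union of independent sets.
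\end{defn}

Thus a partial order is sparse iff there is a finite bound on the size of its chains. An equivalence relation is coarse iff it has finitely many classes, and sparse iff there is a finite bound on the size of its classes.

\begin{thm}\label{THM:list}
Let $X$ be any infinite set. The maximal clones on $X$ which are not dense are exactly the $\pol(\rho)$, where $\rho$ is
\begin{enumerate}
\item[(1)] a nonempty proper subset of $X$,
\item[(2)] the graph of a prime permutation,
\item[(3)] a sparse bounded partial order,
\item[(4)] a nontrivial equivalence relation which is coarse or sparse,
\item[(5)] a central relation which is coarse, or binary and sparse, or
\item[(6)] a regular relation.
\end{enumerate}
\end{thm}

Unlike the classifications quoted above, this one involves no assumption on $|X|$.

The first assertion of Theorem~\ref{THM:finite} cannot be extended as it stands, since under the continuum hypothesis it fails on countable sets \cite{GS05}. It has the following counterpart. Let $\F$ be the set of operations with finite range, and let $\M$ be the set of operations which agree with a projection outside a finite set. Both sets are dense.

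\begin{thm}\label{THM:cofinal}
Let $\C$ be a proper clone on an infinite set which preserves no relation of the types (1)--(6). Then one of $\C$, $\cl{\C\cup\F}$ and $\cl{\C\cup\M}$ is a proper dense clone.
\end{thm}

So a set of operations generates $\OO$ iff it preserves no relation from the list and lies in no proper dense clone. By Theorem~\ref{THM:list}, no clone of the list can be omitted from this criterion.

\begin{cor}\label{COR:explicit}
If $\rho$ is a partial order, an equivalence relation or a central relation, then $\pol(\rho)$ is maximal iff $\rho$ itself is of type (3), (4) or (5), respectively.
\end{cor}

\begin{cor}\label{COR:gdelta}
Let $X$ be countably infinite. A maximal clone is a $G_\delta$ set in the topology of pointwise convergence iff it is one of the clones of Theorem~\ref{THM:list}.
\end{cor}

We do not classify the dense maximal clones.

\subsection{Relation to earlier proofs}

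Examples of maximal clones on infinite sets go back to \cite{Gav65,Ros74}, and we claim no priority for the maximality of individual families; the arguments of Section~\ref{SEC:maximal} adapt those for finite sets. What is new, to our knowledge, is that the list is complete, together with Theorem~\ref{THM:cofinal}.

The common-neighbour relations and the analysis of an invariant relation of least arity used below come from the proofs of Theorem~\ref{THM:finite} (see \cite{Pin02}) and from \cite{RSz84}. Enlargements of closed clones have also been considered by M.~Goldstern and M.~Pinsker \cite{GP}. Our starting point is that if $\C$ generates $\OO$ both with $\F$ and with $\M$, then every operation is assembled from finitely many polynomials of $\C$. This allows Ramsey's theorem to replace the finiteness of $X$. Theorem~\ref{THM:finite} is used once, in Proposition~\ref{PROP:tolerance}.

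\subsection{Notation}

We write $\cl{\mathscr G}$ for the clone generated by $\mathscr G$, and $\mathscr G^{(n)}$ for the set of $n$-ary members of $\mathscr G$. When a clone $\C$ is fixed, a relation preserved by all its members is called \emph{invariant}. The invariant relations include the trivial ones and are closed under conjunction, existential quantification, identification of variables, and unions of chains.

Points $u_1,\ldots,u_h\in X^n$ are \emph{$\rho$-related} iff in each of the $n$ coordinates their entries form a tuple of $\rho$. A \emph{clique} of an $h$-ary tolerance $\rho$ is a set $Y$ with $Y^h\subseteq\rho$. The entries of any tuple of $\rho$ form a clique, and every operation with values in a clique preserves $\rho$.

\section{The proof of Theorem \ref{THM:cofinal}}

The theorem will follow from Propositions~\ref{PROP:tolerance}, \ref{PROP:permutation}, \ref{PROP:order} and~\ref{PROP:rest}.

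\subsection{Two standard lemmas}

\begin{lem}\label{LEM:rows}
\begin{enumerate}
\item[(a)] Let $\rho\subseteq X^h$ be nonempty and such that no two coordinates agree on all of $\rho$. Then some $X^n$ contains $h$ distinct $\rho$-related points. Hence, if all operations with values in a set $Y$ preserve $\rho$, then $Y^h\subseteq\rho$.
\item[(b)] A clone is dense iff all its invariant relations are trivial.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For each pair of coordinates take a tuple of $\rho$ separating them, and use these tuples as the coordinates of the $h$ points. Distinct points can be sent to arbitrary elements of $Y$.

(b) A dense clone has the same invariant relations as $\OO$. These are trivial, as we see by deleting repeated coordinates and applying (a). If $\C$ is not dense, there are distinct $u_1,\ldots,u_h\in X^n$ such that $\{(p(u_1),\ldots,p(u_h)):p\in\C^{(n)}\}\neq X^h$. This relation is invariant, and the projections show that it is nontrivial.
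\end{proof}

Part (a) applies to every nontrivial tolerance, and holds on finite sets as well.

\begin{lem}\label{LEM:neighbours}
Assume that $\C$ preserves no nontrivial tolerance. Let $R\subseteq X\times X^k$ be invariant, such that every $x\in X$ is related to some $y\in X^k$, and some $y$ is related to two different $x$. Then for every finite $F\subseteq X$ there is $y$ with $F\times\{y\}\subseteq R$.
\end{lem}
\begin{proof}
The relations $R_n=\{(x_1,\ldots,x_n):\exists y\,\forall i\ (x_i,y)\in R\}$ are invariant. $R_2$ is a tolerance different from equality, so $R_2=X^2$. If $R_n=X^n$, then $R_{n+1}$ is a tolerance, so $R_{n+1}=X^{n+1}$.
\end{proof}

\subsection{Almost complete clones}

\begin{defn}
A clone $\C$ is \emph{almost complete} iff $\cl{\C\cup\F}=\cl{\C\cup\M}=\OO$.
\end{defn}

This property passes to larger clones. Throughout this subsection, $\C$ is almost complete and contains all constant operations. A \emph{fibre} is a set $p^{-1}[\{c\}]$ with $p\in\C$ and $c\in X$. Let $\BB_n$ be the Boolean algebra generated by the fibres in $X^n$.

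\begin{lem}\label{LEM:pieces}
Let $f\in\OO^{(n)}$.
\begin{enumerate}
\item[(a)] There are $t\in\C$ and $g_1,\ldots,g_r\in\F^{(n)}$ with $f(x)=t(x,g_1(x),\ldots,g_r(x))$ for all $x\in X^n$.
\item[(b)] $X^n$ has a partition into finitely many sets from $\BB_n$, on each of which $f$ agrees with a member of $\C$.
\item[(c)] Every subset of $X^n$ belongs to $\BB_n$.
\end{enumerate}
\end{lem}
\begin{proof}
The set of $n$-ary operations of the form in (a) contains the projections and is closed under applying members of $\C$ and of $\F$. So it is $\OO^{(n)}$.

The set of $n$-ary operations satisfying (b) contains the projections, and by taking common refinements we see that it is closed under applying members of $\C$. If $f_1,\ldots,f_k$ satisfy (b), then the preimage of any point of $X^k$ under $(f_1,\ldots,f_k)$ lies in $\BB_n$. For $g\in\M^{(k)}$, the composite $g(f_1,\ldots,f_k)$ is constant on each of finitely many such preimages and agrees with a fixed $f_i$ elsewhere. Thus it satisfies (b), and so does every $n$-ary operation. For (c), apply (b) to two-valued operations.
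\end{proof}

We refer to the sets in (b) as the \emph{pieces} of $f$. Call $S\subseteq X^2$ \emph{rectangular} iff $(a,c),(a,d),(b,c)\in S$ implies $(b,d)\in S$.

\begin{lem}\label{LEM:rectangular}
Some fibre in $X^2$ is not rectangular.
\end{lem}
\begin{proof}
Take distinct $x_0,x_1,\ldots\in X$. By Lemma~\ref{LEM:pieces}(c), the set $\{(x_i,x_j):i<j\}$ is a Boolean combination of finitely many fibres. By Ramsey's theorem we can pass to a subsequence on which each of these fibres contains all or none of the increasing pairs, and all or none of the decreasing pairs. One of them, $S$, must contain the pairs of exactly one of the two kinds. If these are the increasing ones, then $(x_0,x_3),(x_0,x_1),(x_2,x_3)\in S$ but $(x_2,x_1)\notin S$. The other case is symmetric.
\end{proof}

\begin{lem}\label{LEM:sparse}
Let $\rho$ be an invariant reflexive binary relation which is antisymmetric or has an infinite independent set. Then $\rho$ is sparse.
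\end{lem}
\begin{proof}
There are arbitrarily long finite sequences $y_1,\ldots,y_l$ with $(y_i,y_j)\notin\rho$ for all $i<j$. In the antisymmetric case this follows from Ramsey's theorem, reversing the sequence if necessary.

Join two distinct elements by an edge iff they are related in some direction, and suppose that this graph has infinite chromatic number. By the de Bruijn--Erd\H{o}s compactness theorem there are pairwise disjoint finite sets $Z_1,Z_2,\ldots$ such that $Z_k$ has chromatic number greater than $k^2$. Order $Z_k$ linearly, and call a pair $u<v$ \emph{forward} if $(u,v)\in\rho$ and \emph{backward} if $(v,u)\in\rho$. One of the two resulting graphs has chromatic number greater than $k$; reversing the order if necessary, it is the forward one.

Let $f\in\OO^{(1)}$ map each $Z_k$, in order, onto a sequence as in the first paragraph. No member of $\C$ agrees with $f$ on both ends of a forward pair. Hence the finitely many pieces of $f$ properly colour all the forward graphs, a contradiction.
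\end{proof}

\begin{lem}\label{LEM:cliques}
Let $\rho$ be an invariant tolerance of arity $h$.
\begin{enumerate}
\item[(a)] If $\rho$ has an infinite clique, then it has a clique of size $|X|$.
\item[(b)] If $\rho$ has no infinite clique, then $h=2$ and $\rho$ is sparse.
\end{enumerate}
\end{lem}
\begin{proof}
(a) It suffices to show that $X$ is a finite union of cliques. Otherwise, by compactness, for each $k$ some finite set is not a union of $k$ cliques, so some countable set $Z$ is not a finite union of cliques. Let $f\in\OO^{(1)}$ map an infinite clique $K$ onto $Z$. By Lemma~\ref{LEM:pieces}(b), $Z$ is covered by finitely many sets $p[K]$ with $p\in\C^{(1)}$. These are cliques, a contradiction.

(b) By Ramsey's theorem there is an infinite set $Z=\{z_0,z_1,\ldots\}$ such that no tuple of $h$ distinct elements of $Z$ is in $\rho$. If $h=2$, apply Lemma~\ref{LEM:sparse}. Suppose $h\geq3$, and let $f\in\OO^{(2)}$ map $Z^2$ injectively into $Z$. After passing to a subsequence, all $(z_i,z_j)$ with $i<j$ lie in one piece of $f$. Choose $h$ distinct such pairs, among them $(z_0,z_1)$, $(z_0,z_2)$ and $(z_1,z_2)$. They are $\rho$-related, since there is a repetition in both coordinates. So their images under $f$ form a tuple of $\rho$, contrary to the choice of $Z$.
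\end{proof}

\subsection{Clones which preserve a nontrivial tolerance}

We start with a combinatorial observation which will be used twice.

\begin{lem}\label{LEM:top}
Let $\rho$ be a sparse reflexive binary relation such that for every finite $F\subseteq X$ there is $y$ with $F\times\{y\}\subseteq\rho$. Then $X\times\{c\}\subseteq\rho$ for some $c$.
\end{lem}
\begin{proof}
Let $K$ be a maximal set any two elements of which are related in some direction. It is finite since $\rho$ is sparse. If the conclusion fails, choose for each $k\in K$ some $x_k$ with $(x_k,k)\notin\rho$, and take $y$ for the set $F=K\cup\{x_k:k\in K\}$. Then $y\in K$ by maximality, and $(x_y,y)\in\rho$, a contradiction.
\end{proof}

For an invariant tolerance $\sigma$ of arity $h$ and $n\geq h$, consider the invariant relation
$$\sigma^{[n]}=\{(x_1,\ldots,x_n):\exists y\ \ \{y\}\times\{x_1,\ldots,x_n\}^{h-1}\subseteq\sigma\}.$$
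Taking $y=x_1$ shows that $\sigma^{[h]}$ is a tolerance containing $\sigma$. If $\sigma^{[n]}=X^n$, then $\sigma^{[n+1]}$ is a tolerance. By induction we obtain:
\begin{itemize}
\item[$(*)$] If $\sigma^{[h]}=X^h$ and there is no nontrivial invariant tolerance of arity greater than $h$, then for every finite $F\subseteq X$ there is $c$ with $\{c\}\times F^{h-1}\subseteq\sigma$.
\end{itemize}

\begin{prop}\label{PROP:tolerance}
An almost complete clone $\C$ which preserves a nontrivial tolerance preserves a relation of type (4), (5) or (6).
\end{prop}
\begin{proof}
It is enough to prove the conclusion for a larger clone. Replacing $\C$ by the polymorphism clone of the tolerance, we may assume that $\C$ contains the constants.

\medskip\noindent
\textbf{Case 1.} Some nontrivial invariant tolerance $\rho$ has an infinite clique.

Replace $\C$ by $\pol(\rho)$. By Lemma~\ref{LEM:cliques}(a), $\rho$ has a clique $Y$ of size $|X|$. Applying Lemma~\ref{LEM:pieces}(a) to a unary operation which maps $Y$ onto $X$, we obtain $t\in\C$ and a finite nonempty $F\subseteq X$ with
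$$X=t[Y\times F^r].$$
The finitely many sets $t[Y\times\{z\}]$, $z\in F^r$, cover $X$. Fix a finite partition $A$ of $X$ each of whose blocks lies in one of these sets, and let $q:X\to A$ be the quotient map.

Let $\sigma$ be any nontrivial invariant tolerance. All operations with values in $Y$ belong to $\C$, so $Y$ is a clique of $\sigma$ by Lemma~\ref{LEM:rows}(a). This has two consequences.
\begin{itemize}
\item[(i)] Every tuple with two entries in the same block belongs to $\sigma$. Indeed, its entries can be written as $t(y_i,z_i)$ with $y_i\in Y$ and with two of the $z_i\in F^r$ equal, and then the points $(y_i,z_i)$ are $\sigma$-related.
\item[(ii)] $F$ is not a clique of $\sigma$, for otherwise $X=t[Y\times F^r]$ would be one.
\end{itemize}
By (i), the arity of $\sigma$ is at most $|A|$. By (ii), the union of a chain of nontrivial invariant tolerances of equal arity is nontrivial. Using Zorn's lemma we can therefore fix a nontrivial invariant tolerance $\sigma$ of the greatest possible arity $h$ which is maximal under inclusion. It is coarse by (i), and $\sigma^{[h]}$ equals $X^h$ or $\sigma$.

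If $\sigma^{[h]}=X^h$, take $c$ for $F$ as in $(*)$, and any $y\in Y$. The point $(y,c,\ldots,c)$ together with any $h-1$ points of $Y\times F^r$ is $\sigma$-related. Hence $t(y,c,\ldots,c)$ is a center, and $\sigma$ is of type (5).

If $\sigma^{[h]}=\sigma$ and $h=2$, then $\sigma$ is transitive and so of type (4).

Finally let $\sigma^{[h]}=\sigma$ and $h\geq3$. If $(x,x_2,\ldots,x_h)\in\sigma$ and $q(x')=q(x)$, then by (i) the element $x$ witnesses that $(x',x_2,\ldots,x_h)\in\sigma^{[h]}=\sigma$. Thus $\sigma$ is the preimage under $q$ of a nontrivial tolerance $\sigma_0$ on the finite set $A$. By Theorem~\ref{THM:finite}, the proper clone $\pol(\sigma_0)$ on $A$ preserves one of the relations named there, say $\tau_0$.

Since $h\geq 3$, $\pol(\sigma_0)$ contains all operations with at most two values. By Lemma~\ref{LEM:rows}(a), $\tau_0$ therefore contains all tuples with at most two distinct entries. This rules out the unary, the binary and the affine relations, so $\tau_0$ is central or regular, of some arity $k\geq3$. Its preimage $\tau$ under $q$ is then of type (5) or (6).

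It remains to check that $\tau$ is invariant. Let $f\in\C^{(n)}$ and let $u_1,\ldots,u_k\in X^n$ be $\tau$-related. By Lemma~\ref{LEM:rows}(a) there are distinct $\tau_0$-related points $v_1,\ldots,v_k$ in some $A^l$. Applying $q$ coordinatewise, choose $s:A^n\times A^l\to X^n$ such that
$$q(s(a,v))=a\ \text{ for all }(a,v),\qquad s(q(u_i),v_i)=u_i\ \text{ for }1\leq i\leq k.$$
The map $s$ takes $\sigma_0$-related points to $\sigma$-related points. So $q\circ f\circ s$ preserves $\sigma_0$, and hence $\tau_0$. Applying it to the $\tau_0$-related points $(q(u_i),v_i)$ gives $(f(u_1),\ldots,f(u_k))\in\tau$.

\medskip\noindent
\textbf{Case 2.} No nontrivial invariant tolerance has an infinite clique.

By Lemma~\ref{LEM:cliques}(b), all nontrivial invariant tolerances are binary and sparse. Let $\rho$ be one of them. Its relational powers $\rho^k$ and their union are invariant tolerances. If the union is not $X^2$, it is of type (4). So assume that the graph $\rho$ is connected, and let $d$ be its path metric.

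We claim that $d$ is bounded. Otherwise take distinct $x_0,x_1,\ldots$ and $f\in\OO^{(1)}$ with $d(f(x_i),x_0)>d(x_i,x_0)+i$ for all $i$. By Lemma~\ref{LEM:pieces}(b), some $p\in\C$ agrees with $f$ at infinitely many $x_i$. But $p$ does not increase distances, so
$$d(p(x_i),x_0)\leq d(x_i,x_0)+d(p(x_0),x_0)$$
for all $i$, a contradiction.

Hence there is a last power $\sigma=\rho^k$ different from $X^2$, and $\sigma^{[2]}=\sigma\circ\sigma=X^2$. By $(*)$ and Lemma~\ref{LEM:top}, $\sigma$ has a center. So it is of type (5).
\end{proof}

\subsection{Relations without constant tuples}

\begin{prop}\label{PROP:permutation}
Let $\C$ be almost complete and preserve neither a nontrivial subset of $X$ nor a nontrivial tolerance. If some nonempty invariant relation contains no constant tuple, then $\C$ preserves a relation of type (2).
\end{prop}
\begin{proof}
We first show that there is no sequence $x_0,x_1,\ldots$ such that for all $i<j$ the pair $(x_i,x_j)$ lies in an invariant irreflexive relation $\rho_{ij}$. Given such a sequence, let $P$ be the set of all $y\in X^\omega$ for which there is $N$ with $(y_i,y_j)\in\rho_{ij}$ whenever $N\leq i<j$. Then $P$ is nonempty and closed under coordinatewise application of $\C$. The members of $P$ are eventually injective. So applying an operation from $\M$ to members of $P$ yields a sequence which eventually agrees with one of them, and which therefore lies in $P$. Thus $P$ is closed under $\cl{\C\cup\M}=\OO$. This is absurd, as $P$ contains no constant sequence.

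Now let $\rho$ be a nonempty invariant relation without a constant tuple, of least arity $h$. Its projection to the first $h-1$ coordinates contains a constant tuple. So $\{(x,y):(x,\ldots,x,y)\in\rho\}$ is nonempty and irreflexive, whence $h=2$. Both projections of $\rho$ are invariant and so equal $X$.

If $\rho$ is not the graph of a permutation, then Lemma~\ref{LEM:neighbours} applies to $\rho$ or to its inverse, and recursively produces a sequence of the kind we have excluded. So $\rho$ is the graph of a permutation $s$ without fixed points. The set of fixed points of each power of $s$ is invariant, so each power is the identity or has no fixed point. If $s$ had infinite order, then $x_i=s^i(x_0)$ would again be an excluded sequence. Hence $s$ has finite order $m\geq2$. For a prime $p$ dividing $m$, the graph of $s^{m/p}$ is invariant and of type (2).
\end{proof}

\subsection{The remaining clones}

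In this subsection $\C$ is almost complete, contains the constants, and preserves no nontrivial tolerance. In particular, every nonempty invariant relation contains all constant tuples.

\begin{prop}\label{PROP:order}
If $\rho$ is a nontrivial invariant binary relation, then its transitive closure is invariant and of type (3).
\end{prop}
\begin{proof}
The relation $\rho$ is reflexive, and $\rho\cap\rho^{-1}$ is an invariant tolerance other than $X^2$. So $\rho$ is antisymmetric, and it is sparse by Lemma~\ref{LEM:sparse}. Lemmas~\ref{LEM:neighbours} and~\ref{LEM:top}, applied to $\rho$ and $\rho^{-1}$, yield elements $0$ and $1$ with $(0,x),(x,1)\in\rho$ for all $x$.

The transitive closure $\leq$ of $\rho$ is the union of the chain of powers of $\rho$, so it is invariant. By the antisymmetry of $\rho$, we have $1\leq x$ only for $x=1$. Hence the invariant tolerance ${\leq}\cap{\geq}$ is not $X^2$, and so it is equality. Thus $\leq$ is a bounded partial order. It is sparse by Lemma~\ref{LEM:sparse}.
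\end{proof}

On a finite set, the next case is the one which produces the affine relations. Here it is empty.

\begin{prop}\label{PROP:rest}
If all invariant binary relations are trivial, then $\C$ is dense.
\end{prop}
\begin{proof}
Otherwise let $\rho$ be a nontrivial invariant relation of least arity $h$; then $h\geq3$. No two coordinates agree on all of $\rho$, as we could delete one of them. Hence every projection of $\rho$ to $h-1$ coordinates is $X^{h-1}$.

Call a pair of coordinates \emph{free} iff $\rho$ contains all tuples in which these two coordinates are equal. Some pair is not free, for otherwise the intersection of all relations obtained from $\rho$ by permuting coordinates would be a nontrivial tolerance. Identifying the coordinates of a non-free pair gives a nonempty trivial relation in which some equality between two variables holds. Since all projections of $\rho$ are full, any such equality involves each of the $h-2$ coordinates outside the pair. Therefore one of the following holds:
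\begin{itemize}
\item $h=4$, and a tuple with equal entries in a non-free pair is in $\rho$ iff its other two entries are equal;
\item $h=3$, and a tuple with equal entries in a non-free pair is in $\rho$ iff it is constant.
\end{itemize}
Let $S\subseteq X^2$ be an arbitrary fibre, say of $p\in\C^{(2)}$. In the first three cases below we show that $S$ is rectangular, contradicting Lemma~\ref{LEM:rectangular}.

\medskip\noindent
\textbf{Case 1.} $h=4$. Say $\{1,2\}$ is not free. For all $a,b,c,d$ we have $(a,a,b,b)\in\rho$, and also $(c,d,c,d)\in\rho$, whether or not $\{1,3\}$ is free. Thus
$$(p(a,c),p(a,d),p(b,c),p(b,d))\in\rho.$$
So $p(a,c)=p(a,d)$ implies $p(b,c)=p(b,d)$, and $S$ is rectangular.

\medskip\noindent
\textbf{Case 2.} $h=3$ and two pairs are free, say $\{1,2\}$ and $\{2,3\}$. The points $(b,c),(b,d),(a,d)$ are $\rho$-related. If the first and the last lie in $S$, then so does $(b,d)$, because $\{1,3\}$ is not free. Again $S$ is rectangular.

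\medskip\noindent
\textbf{Case 3.} $h=3$ and no pair is free. Then if two of three $\rho$-related points lie in $S$, so does the third. Let $(a,c),(a,d),(b,c)\in S$. Choose $y,w$ with $(a,y,b),(d,w,c)\in\rho$. The $\rho$-related triples
$$\begin{array}{ll}
(a,c),(y,c),(b,c);\qquad&(a,d),(y,w),(b,c);\\
(y,d),(y,w),(y,c);&(a,d),(y,d),(b,d)
\end{array}$$
show in turn that $(y,c)$, $(y,w)$, $(y,d)$ and $(b,d)$ lie in $S$.

\medskip\noindent
\textbf{Case 4.} $h=3$ and exactly one pair is free, say $\{1,2\}$. Write $S_x=\{u:(x,u)\in S\}$ for the sections of $S$. If $(x,y,z)\in\rho$, then $(x,u),(y,u),(z,w)$ are $\rho$-related for all $u,w$. Since $\{1,3\}$ and $\{2,3\}$ are not free, we get
\begin{equation}\label{EQ:sections}
(x,y,z)\in\rho\ \text{ and }\ S_z\neq\emptyset\quad\Longrightarrow\quad S_x=S_y.
\end{equation}
There is a triple $(x,y,z)\in\rho$ with $x\neq y$, and $(y,y,z)\in\rho$ as well. So by Lemma~\ref{LEM:neighbours}, for every finite $F$ there is a pair $(y,z)$ with $F\times\{(y,z)\}\subseteq\rho$. If $|F|\geq2$, then $z\notin F$: otherwise $(z,y,z)\in\rho$ gives $y=z$, and then $(x,z,z)\in\rho$ gives $x=z$ for all $x\in F$.

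By Lemma~\ref{LEM:pieces}(c), the diagonal of $X^2$ is a Boolean combination of fibres $S^1,\ldots,S^k$. Let $F$ be a finite set with $|F|\geq2$ which contains, for each $S^i$ whose sections are not all equal, two elements with different sections. Take $(y,z)$ as above for $F$, and $(y',z')$ for $F\cup\{z\}$. Then $z\neq z'$. By (\ref{EQ:sections}), each $S^i$ whose sections are not all equal has $S^i_z=S^i_{z'}=\emptyset$. So $S^i_z=S^i_{z'}$ for all $i$, and the diagonal has equal sections at $z$ and $z'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:cofinal}]
The clones $\cl{\C\cup\F}$ and $\cl{\C\cup\M}$ are dense, so we may assume that $\C$ is almost complete, and must show that it is dense. By hypothesis and Proposition~\ref{PROP:tolerance}, $\C$ preserves neither a nontrivial subset nor a nontrivial tolerance. By Proposition~\ref{PROP:permutation}, every nonempty invariant relation $\rho$ contains a constant tuple. It then contains all of them, since $\{x:(x,\ldots,x)\in\rho\}$ is invariant. So adding the constants to $\C$ does not change the invariant relations. By Proposition~\ref{PROP:order} the binary ones are trivial, and by Proposition~\ref{PROP:rest} all of them are. Hence $\C$ is dense.
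\end{proof}

\section{The proof of Theorem \ref{THM:list}}\label{SEC:maximal}

A maximal clone which is not dense lies in no proper dense clone. By Theorem~\ref{THM:cofinal} it is therefore contained in, and so equal to, one of the clones of the list. Those clones are not dense by Lemma~\ref{LEM:rows}(b). It remains to prove the following.

\begin{prop}
If $\rho$ is of one of the types (1)--(6), then $\pol(\rho)$ is maximal.
\end{prop}
\begin{proof}
Let $f\in\OO^{(n)}\setminus\pol(\rho)$ and $\D=\cl{\pol(\rho)\cup\{f\}}$. Given $g\in\OO^{(l)}$, we show $g\in\D$. Except for types (1) and (2), $\pol(\rho)$ contains all constants.

\medskip\noindent
\textbf{Type (1).} Substituting constants from $\rho$ into $f$, we obtain a constant $b\notin\rho$ in $\D$. Let $t(x,y)=y$ for $y\in\rho$, and $t(x,y)=g(x)$ otherwise. Then $t\in\pol(\rho)$ and $g(x)=t(x,b)$.

\medskip\noindent
\textbf{Type (2).} Let $\rho$ be the graph of $s$, with cycles of prime length $p$. We let $s$ act coordinatewise on the powers of $X$, so that $\pol(\rho)$ consists of the operations commuting with $s$. Take $a\in X^n$ with $f(sa)\neq sf(a)$, and put $b_i=f(s^ia)$ for $i\in\mathbb Z_p$. Choose $j:X\to\mathbb Z_p$ with $j(sy)=j(y)+1$. The maps $y\mapsto s^{j(y)}a_k$ commute with $s$, so $u(y)=b_{j(y)}$ belongs to $\D$. For $x\in X^l$ set
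$$w(x)=(x,u(x_1),u(sx_1),\ldots,u(s^{p-1}x_1)).$$
If $w(x')=s^kw(x)$ with $0<k<p$, then $b_{i+k}=s^kb_i$ for all $i$. As $k$ generates $\mathbb Z_p$, this gives $b_1=sb_0$, which is false. So the points $w(x)$ lie in pairwise different orbits of $s$. All orbits have size $p$, so some $t$ commuting with $s$ satisfies $t(w(x))=g(x)$.

\medskip\noindent
\textbf{Type (3).} Write $\leq$ for $\rho$, with bounds $0$ and $1$. Take $a\leq a'$ in $X^n$ with $f(a)\not\leq f(a')$. Let $u_k$ send $0$ to $a_k$ and all other elements to $a'_k$. Let $v(y)=1$ for $y\geq f(a)$, and $v(y)=0$ otherwise. These maps are monotone, and $\nu=v\circ f(u_1,\ldots,u_n)\in\D$ exchanges $0$ and $1$.

For $x\in X^l$ let $d(x)$ be the greatest size of a chain with top element $x$. As $\leq$ is sparse, $d$ is bounded by some integer $N$. Let $e_j(x)=1$ if $d(x)>j$, and $e_j(x)=0$ otherwise; each $e_j$ is monotone. The points
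$$w(x)=(x,\nu(e_1(x)),\ldots,\nu(e_N(x)))$$
form an antichain, because $x<x'$ and $j=d(x)$ imply $\nu(e_j(x))=1$ and $\nu(e_j(x'))=0$. Define $t(w(x))=g(x)$, let $t$ be $1$ at all points strictly above a point of this antichain, and let it be $0$ elsewhere. Then $t$ is monotone, so $g\in\D$.

\medskip
In the remaining cases $\rho$ is a tolerance, of arity $h$ say. Take $\rho$-related $u_1,\ldots,u_h\in X^n$ whose images $b_i=f(u_i)$ form a tuple outside $\rho$, and put $B=\{b_1,\ldots,b_h\}$. The components of any map $X^l\to\{u_1,\ldots,u_h\}$ take their values in cliques, and so preserve $\rho$. Hence \emph{$\D$ contains every $l$-ary operation with values in $B$.}

\medskip\noindent
\textbf{Types (4) and (5).} Partition $X^l$ into sets $P_1,\ldots,P_m$ as follows. If $\rho$ is coarse, take the preimages under $g$ of the blocks. Otherwise $h=2$; partition $X$ into finitely many independent sets and take their $l$-fold products. Choose $w_1,\ldots,w_m\in B^r$ such that no $h$ of them with distinct indices are $\rho$-related; it suffices to use one coordinate for each map $\{1,\ldots,m\}\to B$. Put $w(x)=(x,w_j)$ for $x\in P_j$. The components of $w$ lie in $\D$.

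The partial operation $w(x)\mapsto g(x)$ preserves $\rho$. For among any $h$ related points of its domain, two come from the same $P_j$. In the coarse case their values lie in one block, and in the sparse case the two points coincide. We extend it to a total $t\in\pol(\rho)$. If $\rho$ is central, assign a center to all remaining points. If $\rho$ is an equivalence relation, treat each class of $X^{l+r}$ separately, assigning to its remaining points a value already taken on that class, or a fixed value if there is none. Now $g(x)=t(w(x))$.

\medskip\noindent
\textbf{Type (6).} Let $\varphi=(\varphi_1,\ldots,\varphi_m)$ define $\rho$. Some $\varphi_k$ maps $B$ bijectively onto $\{1,\ldots,h\}$. So there are $g_1,\ldots,g_m:X^l\to B$ with $\varphi_k\circ g_i=\varphi_i\circ g$. Since $\varphi$ is onto, we can choose an operation $t$ with
$$\varphi(t(x,z_1,\ldots,z_m))=(\varphi_k(z_1),\ldots,\varphi_k(z_m)),$$
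and such that $t(x,z_1,\ldots,z_m)=g(x)$ whenever this value satisfies the equation. The equation implies that $t$ preserves $\rho$, and $g(x)=t(x,g_1(x),\ldots,g_m(x))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:explicit}]
Only necessity is left. Let $\C=\pol(\rho)$ be maximal. Then $\rho$ is nontrivial, and $\C$ is almost complete and contains the constants.

If $\rho$ is a tolerance, then $\C=\pol(\sigma)$ for some $\sigma$ of type (4), (5) or (6), by Proposition~\ref{PROP:tolerance}. By Lemma~\ref{LEM:rows}(a), $\rho$ and $\sigma$ have the same cliques. A nontrivial tolerance is determined by its cliques, its arity being the least size of a set which is not a clique. So $\rho=\sigma$. As regular relations are coarse, $\rho$ is coarse or sparse.

If $\rho$ is a partial order, then by Lemma~\ref{LEM:rows}(a) there is no two-element set such that all operations with values in it are monotone. So $\C$ is not the polymorphism clone of a nontrivial tolerance, and by maximality it preserves none. Proposition~\ref{PROP:order} now applies to $\rho$.
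\end{proof}

\section{Descriptive set theory}

Let $X$ be countably infinite and discrete. Each $\OO^{(n)}=X^{X^n}$ is a Polish space in the product topology, and so is their topological sum $\OO$. The clones $\pol(\rho)$ are closed, hence $G_\delta$, and density in our sense is topological density. Corollary~\ref{COR:gdelta} therefore follows from Theorem~\ref{THM:list} and the next lemma.

\begin{lem}
The only dense $G_\delta$ clone is $\OO$.
\end{lem}
\begin{proof}
Let $\C$ be such a clone and let $e\in\OO^{(n)}$. Consider the nonempty closed set
$$Z=\{(f,g)\in\OO^{(n+1)}\times\OO^{(n)}: f(x,g(x))=e(x)\text{ for all }x\in X^n\}.$$
By the Baire category theorem it suffices to show that for dense open $U\subseteq\OO^{(n+1)}$ and $V\subseteq\OO^{(n)}$, each of the conditions $f\in U$ and $g\in V$ defines a dense subset of $Z$. For then some pair in $Z$ has both entries in $\C$, and $e\in\C$.

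Take a basic neighbourhood of a point of $Z$, given by finite restrictions $f_0,g_0$ of its entries. Enlarging them, we may assume that the domain of $f_0$ contains the graph of $g_0$ and projects onto the domain of $g_0$.

To meet $V$, extend $g_0$ to any $g\in V$. The new points $(x,g(x))$ lie outside the domain of $f_0$, so $f_0$ extends to some $f$ with $(f,g)\in Z$. To meet $U$, extend $f_0$ to a finite function $f_1$ all of whose total extensions lie in $U$. Extend $g_0$ to some $g$ such that the new points $(x,g(x))$ avoid the domain of $f_1$. Then $f_1$ extends to some $f$ with $(f,g)\in Z$.
\end{proof}

\begin{rem}
In Corollary~\ref{COR:gdelta}, $G_\delta$ cannot be replaced by $F_\sigma$. Partition $X$ into finite blocks of unbounded size, and call a product of blocks a \emph{box}. Let $\K$ consist of the operations $f$ for which there is $k$ such that the image of every box under $f$ meets at most $k$ blocks. This is a proper $F_\sigma$ clone, and it is dense as it contains $\F$.

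It is also maximal. Let $f\in\OO^{(n)}\setminus\K$ and $g\in\OO^{(l)}$. Treating the countably many boxes of $X^l$ one at a time, we can define $w:X^l\to X^n$ which maps each box into a box, such that the values $f(w(x))$ lie in pairwise different blocks. The components of $w$ belong to $\K$, and $g=u\circ f\circ w$ for some $u$ which is constant on each block and so belongs to $\K$.
\end{rem}

\end{document}
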